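# ESTIMATING THE DISTRIBUTION OF A RANDOM FUNCTION WITH INDEPENDENT PRINCIPAL COMPONENT SCORES

Claude

*Autonomous unpublished manuscript*

Surrogate densities for functional data commonly rest on the assumption that principal component scores are independent. We show that this assumption makes the entire infinite-dimensional distribution no harder to estimate than the covariance of a Gaussian process. For every eigenvalue sequence we determine the minimax risk in Zolotarev's metric, up to constant factors. The rate is root-$n$ when the eigenvalues decrease like $j^{-\alpha}$ with $\alpha>3/2$, whereas it is logarithmic or worse if the scores are merely uncorrelated. The eigenfunctions are unknown, eigenvalues may be tied, and the scores need only have bounded eighth moments. We also obtain Wasserstein rates, and find the finest resolution at which a density can be estimated. The main tool is a dimension-free Cramér–Wold inequality for distributions with independent scores.

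**1. Introduction.** Delaigle and Hall (2010) proposed describing the distribution of a random function through the densities of its principal component scores. Assuming the scores to be independent, they related small-ball probabilities to a product of $r$ score densities, where $r$ increases as the resolution becomes finer. They also showed that any fixed score density can be estimated, provided it is smooth and the leading eigenvalues are distinct. Related work includes that of Ferraty, Kudraszow and Vieu (2012), Bongiorno and Goia (2017) and Dai, Müller and Yao (2017).

This programme relies on independence to remove the curse of dimensionality, but results for a fixed number of components cannot establish that it does. Eigenvalues crowd together as their order increases, and the principal component basis then becomes unstable. Rotating non-Gaussian scores destroys their independence, even when it leaves the covariance unchanged. It is therefore not clear how much of the distribution can be recovered from $n$ curves.

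Without structural assumptions, little can be recovered. Lei (2020) showed that the Wasserstein error of the empirical distribution can be a negative power of $\log n$, and is slower than polynomial even under geometric decay. Delaigle and Meister (2021) obtained polynomial rates for the density of a noise-contaminated random function, at a fixed noise level.

The closest results that exploit independence concern independent component analysis. Samarov and Tsybakov (2004) estimated a smooth density in fixed dimension under an identifiability condition, and Samworth and Yuan (2012) proved consistency of a log-concave likelihood method. Auddy and Yuan (2023) found optimal rates for the mixing matrix in growing dimension, when excess kurtoses are bounded away from zero. Laplante, Ambroise and Humbert (2026) used Wasserstein distance to recover that matrix when at most one component is Gaussian. In our problem there are infinitely many components, and any number of them may be Gaussian or nearly so.

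We determine the optimal rate for the whole distribution, without assuming smoothness, eigenvalue spacing or non-Gaussianity. The basis cannot in general be estimated, and need not be. We prove that a principal component direction can be misidentified only to the extent that its score is Gaussian, and to that extent the mistake is harmless.

Section 2 states the statistical results. The estimator is constructed in Section 3, and the inequality on which it depends is given in Section 4. Proofs are in Section 5, and the Appendix treats dependent scores.

## 2. Main results and their implications.

2.1. *Independent scores and effective dimension.* Let $\mathcal H=L_2(\mathcal I)$, where $\mathcal I$ is a compact interval. Throughout, the mean is known and equal to zero. A distribution $P$ on $\mathcal H$ has *independent scores* if it is the distribution of

$$X=\sum_{j\ge1}\lambda_j^{1/2}\xi_j\psi_j. \tag{2.1}$$

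Here $(\psi_j)$ is an orthonormal basis, the $\lambda_j\ge0$ are summable, and the $\xi_j$ are independent with zero mean and unit variance. We write $\Sigma$ for the covariance operator, and observe independent copies $X_{[1]},\dots,X_{[n]}$ of $X$.

Given a positive, nonincreasing, summable sequence $\theta$, define the effective dimension at resolution $t$ by

$$r(t)=\sum_j\min(1,\theta_j/t). \tag{2.2}$$

Fix $K\ge105$, the eighth moment of a standard normal variable. Let $\mathcal P=\mathcal P(\theta,K)$ consist of the distributions (2.1) for which $\sup_jE\xi_j^8\le K$ and

$$\sum_j\min(\lambda_j,t)\le\sum_j\min(\theta_j,t)\qquad\text{for all }t>0. \tag{2.3}$$

Condition (2.3) holds if $\lambda_j\le\theta_j$ for each $j$. More generally, it holds if, for each $k\ge0$, the variance left unexplained by the $k$ leading components is at most $\sum_{j>k}\theta_j$. Let $\mathcal G$ be the set of Gaussian members of $\mathcal P$.

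2.2. *Distance between distributions.* Write $PF=\int F\,dP$. For centred distributions with finite second moments, Zolotarev's (1976) metric of order two is

$$\zeta(P,Q)=\sup\{|PF-QF|:\ F:\mathcal H\to\mathbb R,\ \nabla F\text{ is 1-Lipschitz}\}.$$

We use the same notation for random elements and for real variables. Since we may take $F(0)=0$ and $\nabla F(0)=0$, every coupling satisfies

$$2\zeta(X,Y)\le\min\big[E\{\|X-Y\|(\|X\|+\|Y\|)\},\ E\|X\|^2+E\|Y\|^2\big]. \tag{2.4}$$

For series with independent centred coefficients, replacing one term at a time gives

$$\zeta\Big(\sum_j\xi_ja_j,\sum_j\eta_ja_j\Big)\le\sum_j\|a_j\|^2\zeta(\xi_j,\eta_j). \tag{2.5}$$

Let $Q$ have covariance $\Sigma'$, let $\|\cdot\|_1$ be trace norm, and let $W_p$ be Wasserstein distance. Then

$$\|\Sigma-\Sigma'\|_1\le2\zeta(P,Q),\qquad W_2^2(P,Q)\le4\zeta(P,Q). \tag{2.6}$$

The first inequality follows on taking $F$ quadratic. The second is due, in $\mathbb R^d$, to Bołbotowski and Bouchitté (2025); a proof in $\mathcal H$ is included in Section 5.6.

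2.3. *Optimal rates for the distribution.* Define

$$R_n(\theta)=\sum_j\theta_j\min\big[1,\{r(\theta_j)/n\}^{1/2}\big].$$

Below, $c$ and $C$ denote positive constants that depend at most on $K$, unless otherwise stated. Infima are over all estimators.

THEOREM 2.1. *For every $\theta$ and every $n\ge1$,*

$$cR_n(\theta)\le\inf_{\hat P}\sup_{P\in\mathcal G}E\zeta(\hat P,P)\le\inf_{\hat P}\sup_{P\in\mathcal P}E\zeta(\hat P,P)\le CR_n(\theta).$$

The lower bound already holds for estimating a Gaussian covariance in trace norm. Thus infinitely many unknown score distributions cost only a constant factor.

The minimax rate is root-$n$ if and only if $\sum_j\theta_jr(\theta_j)^{1/2}<\infty$. This includes the exponential and superexponential sequences of Delaigle and Hall (2010), and the eigenvalues of Brownian motion. If $\theta_j=j^{-\alpha}$, then $r(\theta_j)\asymp j$ and

$$R_n(\theta)\asymp\begin{cases}n^{-1/2},&\alpha>3/2,\\ n^{-1/2}\log n,&\alpha=3/2,\\ n^{1-\alpha},&1<\alpha<3/2.\end{cases}$$

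No knowledge of the eigenvalues is required. Define $r_\lambda$ and $R_n(\lambda)$ as above, using the nonzero eigenvalues of $P$ in place of $\theta$.

THEOREM 2.2. *There is an estimator, depending only on $K$ and the data, such that $E\zeta(\hat P,P)\le CR_n(\lambda)$ for every distribution (2.1) with $\sup_jE\xi_j^8\le K$.*

For Wasserstein distance we have the following result.

THEOREM 2.3. *For every $\theta$ and every $n\ge1$,*

$$c\Big(\theta_1n^{-1/2}+\sum_{j>n}\theta_j\Big)\le\inf_{\hat P}\sup_{P\in\mathcal P}EW_2^2(\hat P,P)\le CR_n(\theta).$$

When $\theta_j=j^{-\alpha}$ the minimax risk is therefore of exact order $n^{-\min(1/2,\,\alpha-1)}$, except at $\alpha=3/2$, where our bounds differ by a factor $\log n$. With uncorrelated scores the risk is at least a constant multiple of $(\log n)^{1-\alpha}$; see the Appendix.

2.4. *Density at a given resolution.* Let $\dot W$ be white noise, and let $P_t$ be the distribution of $X+t^{1/2}\dot W$. As in Delaigle and Meister (2021), $P_t$ has a true density relative to the distribution of $t^{1/2}\dot W$, namely

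$$p_t(y)=E\exp\{(\langle y,X\rangle-\tfrac12\|X\|^2)/t\}.$$

For $y\in\mathcal H$ this is a weighted average of small-ball probabilities:

$$e^{-\|y\|^2/(2t)}p_t(y)=\int_0^\infty \Pr(\|X-y\|\le h)\,(h/t)\,e^{-h^2/(2t)}\,dh.$$

Under (2.1), $p_t$ factorises over the scores, and so is a Gaussian-kernel counterpart of the Delaigle–Hall surrogate. Their approximation neglects terms of size $o(r)$ in the log-density. We ask when that accuracy is attainable from data, in Kullback–Leibler divergence.

THEOREM 2.4. *Let $\theta_j=j^{-\alpha}$ with $\alpha>1$, let $t=t_n\to0$, and put $r=r(t)$.*

(a) *If $r/n\to0$, there is an estimator $\hat Q$ such that $\sup_{P\in\mathcal P}\Pr\{\mathrm{KL}(P_t,\hat Q)>\eta r\}\to0$ for every $\eta>0$.*

(b) *If $\liminf r/n>0$, there is $\eta>0$ such that $\sup_{P\in\mathcal G}\Pr\{\mathrm{KL}(P_t,\hat Q)>\eta r\}\to1$ for every estimator $\hat Q$.*

These theorems describe what is statistically possible. The estimators are not computationally practical, and we make no claim about pointwise estimation of small-ball probabilities or of the modal function.

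## 3. Estimation of the distribution from its projections.

3.1. *Test functions.* For locally Lipschitz $\varphi:\mathbb R\to\mathbb R$ put $[\varphi]=\operatorname{ess\,sup}_y|\varphi'(y)|/(1+|y|)$, and let $\Phi=\{\varphi:\varphi(0)=0,\ [\varphi]\le1\}$. Define

$$\|u\|_t^2=\langle u,\Sigma u\rangle+t\|u\|^2,\qquad B_t=(\Sigma+t)^{-1/2}.$$

Let $\mathcal F_t(\Sigma)$ consist of the functions

$$x\mapsto\varphi(\langle u,x\rangle)\qquad\text{and}\qquad x\mapsto\varphi(\langle u,x\rangle)\langle v,x\rangle,$$

where $\varphi\in\Phi$ and $\|u\|_t,\|v\|_t\le1$. The discrepancy between $P$ and $Q$ at resolution $t$ is

$$\Delta(t)=\sup_{f\in\mathcal F_t(\Sigma)}|Pf-Qf|.$$

It is nonincreasing in $t$. Allowing $\|u\|_t,\|v\|_t\le A$, where $A\ge1$, multiplies it by at most $A^3$. Taking $\varphi(y)=y$ gives

$$|\langle u,(\Sigma-\Sigma')v\rangle|\le\Delta(t)\|u\|_t\|v\|_t. \tag{3.1}$$

3.2. *Construction of the estimator.* We estimate each $Pf$ by summing robust estimates along a chain, a device due to Bartl and Mendelson (2025), and then choose a member of $\mathcal P$ that fits. Two standard facts are needed.

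(F1) Let $\Gamma$ be a covariance operator and $\mathcal E=\{u:\langle u,(\Gamma+t)u\rangle\le1\}$. There are sets $\mathcal E_k\subset\mathcal E$, each with at most $2^{2^k}$ elements, such that

$$\sup_{u\in\mathcal E}\sum_{k\ge0}2^{k/2}\min_{u'\in\mathcal E_k}\|\Gamma^{1/2}(u-u')\|\le C\{\operatorname{tr}\Gamma(\Gamma+t)^{-1}\}^{1/2}.$$

This is the majorising measure theorem for an ellipsoid [Talagrand (2014), Chapter 2].

(F2) For each $y\ge1$, the mean of a variable $\xi$ can be estimated from $m$ copies with error at most $C(yE\xi^2/m)^{1/2}$, with probability at least $1-e^{-y}$. Use the median of means if $y\le cm$ [see Lugosi and Mendelson (2019)], and zero otherwise.

The constants $c_1,p,A_1,A_2$ below depend only on $K$ and are fixed in Section 5.2. If $c_1n<1$, or if a required selection is impossible, take $\hat P$ to be the point mass at zero.

Define $t_l$ by $r(t_l)=2^l$, so that $t_0=\sum_j\theta_j$. Let $L$ be the least integer with $2^L\ge c_1n$, and put $\tau=t_L$ and $m=\lfloor n/2\rfloor$. To ensure measurability, selections are made from a fixed countable $W_3$-dense subset $\mathcal P_0$ of $\mathcal P$.

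*Step 1.* Let $\hat\nu(u)$ be the $\lceil pm\rceil$th largest of $|\langle u,X_{[i]}\rangle|$, $1\le i\le m$. Choose the covariance $\tilde\Sigma$ of a member of $\mathcal P_0$ such that, for all $u\ne0$,

$$\frac1{2A_1}\le\frac{\hat\nu(u)+\tau^{1/2}\|u\|}{\langle u,(\tilde\Sigma+\tau)u\rangle^{1/2}}\le2A_1.$$

*Step 2.* Fix $0\le l\le L$. For two members of $\mathcal F_{t_l}(\tilde\Sigma)$ of the same form, with parameters $(\varphi,u,v)$ and $(\bar\varphi,\bar u,\bar v)$, put

$$d(f,\bar f)=\sup_y\frac{|\varphi(y)-\bar\varphi(y)|}{(1+|y|)^3}+\|\tilde\Sigma^{1/2}(u-\bar u)\|+\|\tilde\Sigma^{1/2}(v-\bar v)\|.$$

The functions $\varphi(y)/(1+|y|)^3$, for $\varphi\in\Phi$, are uniformly bounded and uniformly Lipschitz in the variable $y/(1+|y|)$. They therefore have nets of radius $C2^{-k}$ with at most $2^{2^k}$ elements. Together with (F1), this provides approximations $f_k$ to each $f$, taking at most $2\cdot2^{3\cdot2^k}$ values, such that

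$$\sum_k2^{k/2}d(f,f_k)\le C2^{l/2}. \tag{3.2}$$

For each integer $z\ge1$, apply (F2) to the remaining data to estimate $Pf_l$, using $y=16z2^l$, and $P(f_k-f_{k-1})$, using $y=16z2^k$, for $l<k\le L$. Let $\hat m_{z,l}(f)$ be the sum of these estimates.

*Step 3.* For $Q\in\mathcal P_0$, let $z(Q)$ be the least positive integer, or infinity if there is none, such that

$$|Qf-\hat m_{z,l}(f)|\le2A_2(z2^l/n)^{1/2}$$

for all $z\ge z(Q)$, all $l\le L$ and all $f\in\mathcal F_{t_l}(\tilde\Sigma)$. Take $\hat P$ to minimise $z(Q)$.

3.3. *Theoretical properties.* The estimator fits at all accessible resolutions simultaneously.

THEOREM 3.1. *For each $P\in\mathcal P$ there is a random variable $M\in[1,\infty]$, with $\Pr(M>y)\le Ce^{-cy^2}+Ce^{-cn}$, such that the discrepancy between $P$ and $\hat P$ satisfies*

$$\Delta(t)\le M\{r(t)/n\}^{1/2}\qquad\text{whenever }1\le r(t)\le c_1n.$$

## 4. Theoretical studies leading to Theorems 2.1–2.4.

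4.1. *A dimension-free Cramér–Wold inequality.* It remains to pass from projections to the whole distribution. For general distributions on $\mathbb R^d$, inequalities of this type have Hölder exponents that deteriorate with $d$; see Bobkov and Götze (2025). For independent scores the dependence is linear, and the constant is absolute.

THEOREM 4.1. *Put $c_0=1/240$. Let $X\sim P$ and $Y\sim Q$ have independent scores, in possibly different bases, with eigenvalues $\lambda_j$ and $\lambda'_j$ and with bounded third absolute moments of the scores. Let $t>0$ and $e:(0,t]\to(0,1]$. Suppose that $e(t)\le c_0$, and that $\Delta(s)\le e(s)$ whenever $e(s)\le c_0$. Then, for an absolute constant $C$,*

$$\zeta(B_tX,B_tY)\le C\sum_j\{w(\lambda_j)+w(\lambda'_j)\}, \tag{4.1}$$

*where $w(\lambda)=t^{-1}(\lambda\wedge t)\,e(\lambda\wedge t)$ and $w(0)=0$.*

4.2. *Other implications of the theorem.* Suppose $P$ and $Q$ are arbitrary rotations of centred product distributions on $\mathbb R^d$, with identity covariance and finite third moments. Taking $t=1$ gives

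$$\zeta(P,Q)\le Cd\,\Delta(1).$$

The factor $d$ cannot be reduced, as is seen by applying additive test functions to two products in the same basis.

The proof rests on a cancellation. Suppose $\psi_j$ is at angle about $s$ from the nearest axis of $Q$, while the discrepancy is only $\varepsilon$. Then, after slight smoothing, $\xi_j$ satisfies Stein's identity for the normal distribution with error $O(\varepsilon/s)$. Once the change in covariance is accounted for, moving $\psi_j$ to that axis costs $s$ times this error. The cost is $O(\varepsilon)$ whatever the value of $s$.

## 5. Technical arguments.

5.1. *Proof of Theorem 4.1.* In this subsection all constants are absolute, and $G$ is a standard normal variable independent of everything else. For a centred variable $A$, and $\varphi$ with a Lipschitz derivative, put

$$D_A(\varphi)=E\{A\varphi(A)\}-E(A^2)E\varphi'(A),\qquad\kappa(A)=\sup_{\|\varphi'\|_\infty\le1}|D_A(\varphi)|.$$

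Then $D_A$ vanishes on affine functions, $\kappa(G)=0$ and $\kappa(A)\le2EA^2$.

Our first lemma is a stable form of the Kac–Bernstein characterisation of the normal distribution. For earlier stability results see Mahvari and Kramer (2022) and the references there. Measuring non-normality through $D_A$ goes back to Stein (1972) and Goldstein and Reinert (1997). What we need is a bound that is linear in the error and keeps track of the angle.

LEMMA 5.1. *Let $0<s\le2^{-1/2}$ and $q=(1-s^2)^{1/2}$. Let $(S,Z)$ be coordinates on $\mathbb R^2$, and put $U=qS+sZ$ and $V=qZ-sS$. Consider two centred distributions with finite third moments. Under the first, $S$ and $Z$ are independent with variances at most 3. Under the second, $U$ and $V$ are independent. Suppose their expectations of $\varphi(A)$, and of $\varphi(A)A'$, differ by at most $\delta\le1$, for all $\varphi\in\Phi$ and $A,A'\in\{S,Z,U,V\}$. Then, under either distribution, for each such $A$ and every $\varphi$ with a Lipschitz derivative,*

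$$|D_A(\varphi)|\le C\delta\big(s^{-1}[\varphi]+\|\varphi''\|_\infty\big).$$

PROOF. Let $\beta$ be the supremum of $|D_A(\varphi)|$ over $\|\varphi''\|_\infty\le1$, the four choices of $A$ and the two distributions. It is finite because third moments are finite.

Take $(A_1,A_2)$ to be $(S,Z)$ or $(Z,-S)$ under the first distribution, or $(U,-V)$ or $(V,U)$ under the second. Then $A=qA_1+sA_2$ equals $U$, $V$, $S$ or $Z$, respectively. Under the other distribution, $A'=qA_2-sA_1$ is independent of $A$. Hence $|E\{A'\varphi(A)\}|\le\delta[\varphi]$.

Conditioning on $A_1$ gives

$$|E\{A_2\varphi(A)\}-sE(A_2^2)E\varphi'(A)|\le s^2\beta\|\varphi''\|_\infty.$$

Since $sA=A_2-qA'$, it follows that

$$|E\{A\varphi(A)\}-E(A_2^2)E\varphi'(A)|\le s\beta\|\varphi''\|_\infty+\delta[\varphi]/s.$$

The choice $\varphi(y)=y$ shows that $|EA^2-EA_2^2|\le\delta/s$. All variances are at most 4, so $|E\varphi'(A)|\le3[\varphi]$. Passing to the other distribution changes $D_A(\varphi)$ by at most $4\delta([\varphi]+\|\varphi''\|_\infty)$. Therefore, in all eight cases,

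$$|D_A(\varphi)|\le(s\beta+4\delta)\|\varphi''\|_\infty+8\delta[\varphi]/s. \tag{5.1}$$

In computing $\beta$ we may assume $\varphi'(0)=0$, and then $[\varphi]\le\|\varphi''\|_\infty$. Thus $\beta\le s\beta+12\delta/s$, whence $\beta\le41\delta/s$. Substitute this into (5.1). ∎

LEMMA 5.2. *Let $\xi$ have zero mean and unit variance, and put $\xi^{(s)}=(1-s^2)^{1/2}\xi+sG$, where $0<s\le1$. If $|D_\xi(\varphi)|\le\delta(s^{-1}\|\varphi'\|_\infty+\|\varphi''\|_\infty)$ for all $\varphi$, then*

$$\zeta(\xi,\xi^{(s)})\le2\delta,\qquad\kappa(\xi^{(s)})\le2\delta/s.$$

PROOF. For $0<\sigma<1$ put $\rho=(1-\sigma^2)^{1/2}$ and $h(y)=E\varphi(\rho y+\sigma G)$. Gaussian integration by parts gives $D_{\xi^{(\sigma)}}(\varphi)=\rho D_\xi(h)$. If $\|\varphi'\|_\infty\le1$, then $\|h'\|_\infty\le\rho$ and $\|h''\|_\infty\le\rho^2/\sigma$. Hence

$$\kappa(\xi^{(\sigma)})\le\rho^2\delta(s^{-1}+\sigma^{-1}).$$

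This proves the second claim, the case $s=1$ being trivial. For the first, we may mollify the test function $F$, and then integrate over $0<\sigma<s$ the identity

$$\frac d{d\sigma}EF(\xi^{(\sigma)})=-\sigma\rho^{-2}D_{\xi^{(\sigma)}}(F').\qquad∎$$

The next lemma bounds the cost of changing the basis.

LEMMA 5.3. *Let $\omega_i$ be independent with zero mean and unit variance, and let $(a_i)$ and $(b_i)$ be square-summable sequences in $\mathcal H$. Then*

$$\zeta\Big(\sum_i\omega_ia_i,\sum_i\omega_ib_i\Big)\le\frac12\Big\|\sum_i(a_i\otimes a_i-b_i\otimes b_i)\Big\|_1+\sum_i\kappa(\omega_i)\|a_i-b_i\|\max(\|a_i\|,\|b_i\|).$$

PROOF. By (2.4) it suffices to treat finite sums. We may then work in finite dimension, and take $F$ smooth with $\|\nabla^2F\|\le1$ and bounded third derivatives. Put $d_i=b_i-a_i$ and, for independent standard normal $G_i$ and $0\le y\le1$,

$$Z_y=\sum_i\omega_i(a_i+yd_i)+\{y(1-y)\}^{1/2}\sum_iG_id_i,\qquad H_y=E\nabla^2F(Z_y).$$

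Differentiate, integrate by parts in each $G_i$, and apply the definition of $\kappa(\omega_i)$ conditionally on the other variables. This gives

$$\frac d{dy}EF(Z_y)=\sum_i\big\{H_y(a_i+yd_i,d_i)+(\tfrac12-y)H_y(d_i,d_i)+R_i\big\},$$

where $|R_i|\le\kappa(\omega_i)\|a_i+yd_i\|\|d_i\|$. The first two terms in braces add to $\frac12\{H_y(b_i,b_i)-H_y(a_i,a_i)\}$. Since $\|H_y\|\le1$, integration over $y$ completes the proof. ∎

Write $Y=\sum_k(\lambda'_k)^{1/2}\xi'_k\psi'_k$ and $B=B_t$, and put

$$a_j=\lambda_j^{1/2}B\psi_j,\qquad b_k=(\lambda'_k)^{1/2}B\psi'_k.$$

LEMMA 5.4. *Suppose $\lambda_j>0$ and $\Delta(\lambda_j\wedge t)\le\varepsilon$, where $0<\varepsilon\le1/30$.*

(a) *If $\langle\psi_j,\psi'_k\rangle^2\le2/3$ for all $k$, then $\zeta(\xi_j,G)\le C\varepsilon$.*

(b) *If $\langle\psi_j,\psi'_k\rangle>(2/3)^{1/2}$, then $\|b_k\|\le C\|a_j\|$, and there is a variable $\omega$ with zero mean and unit variance such that*

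$$\zeta(\xi_j,\omega)+\zeta(\xi'_k,\omega)\le C\varepsilon,\qquad\kappa(\omega)\|a_j-b_k\|\le C\varepsilon\|a_j\|.$$

PROOF. Drop the subscripts $j$ and $k$. We first find a plane on which both distributions are products.

Let $\Pi$ be the projection onto the closed span of a subset of the basis of $Q$, and put $q=\|\Pi\psi\|$ and $s=(1-q^2)^{1/2}$. In case (b), take the subset to be $\{\psi'\}$. In case (a), some subset has $q^2\in[1/3,2/3]$. Indeed, either a single basis element will do, or we can add elements until $q^2$ first reaches $1/3$. Passing to the complement if necessary, we arrange in case (a) that $s^2\in[1/3,1/2]$.

Write $\Pi\psi/q=q\psi+s\chi$, where $\chi$ is a unit vector orthogonal to $\psi$. Define the linear forms

$$S=\lambda^{-1/2}\langle\psi,\cdot\rangle,\qquad Z=\lambda^{-1/2}\langle\chi,\cdot\rangle,\qquad U=qS+sZ,\qquad V=qZ-sS.$$

Under $P$, $S=\xi$ is independent of $Z$. If $s>0$, then $U$ and $V$ are independent under $Q$, because $q\chi-s\psi=-(I-\Pi)\psi/s$.

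Let $\sigma^2$ be the variance of $Z$ under $P$. Since $\Delta(\lambda)\le\varepsilon$, applying (3.1) to the covariance of $U$ and $V$ gives

$$qs|\sigma^2-1|\le\varepsilon(2^{1/2}+s\sigma)(2^{1/2}+\sigma).$$

Division by $q(1+\sigma)$ yields $s|\sigma-1|\le2\varepsilon(2^{1/2}+s\sigma)$, and hence

$$s|\sigma-1|\le5\varepsilon,\qquad s\sigma\le s+5\varepsilon\le1. \tag{5.2}$$

These bounds are trivial when $s=0$.

Put $\bar s=\max(s,\varepsilon)$. We claim that

$$|D_\xi(\varphi)|\le C\varepsilon(\bar s^{-1}\|\varphi'\|_\infty+\|\varphi''\|_\infty). \tag{5.3}$$

If $s\le10\varepsilon$, this follows from $\kappa(\xi)\le2$. If $s>10\varepsilon$, then $1/2\le\sigma\le3/2$, and the vectors representing $S,Z,U,V$ have $\|\cdot\|_\lambda$-norm at most 2. Lemma 5.1 applies with $\delta=8\varepsilon$, and gives (5.3).

When $s>10\varepsilon$, that lemma also bounds $|D_Z(\varphi)|$ by $C(\varepsilon/s)(\|\varphi'\|_\infty+\|\varphi''\|_\infty)$. Apply Lemma 5.2 to $Z/\sigma$ with smoothing parameter 1, and use (2.4) and (5.2). We find that, under $P$,

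$$\zeta(Z,G)\le C\varepsilon/s\qquad\text{if }s>10\varepsilon. \tag{5.4}$$

In case (a) we have $s^2\ge1/3$, so (5.3) and Lemma 5.2, again with parameter 1, finish the proof.

In case (b) take $\omega=\xi^{(\bar s)}$. By (5.3) and Lemma 5.2, $\zeta(\xi,\omega)\le C\varepsilon$ and $\kappa(\omega)\le C\varepsilon/\bar s$. Under $P$ we also have $\zeta(U,\omega)\le C\varepsilon$. For $s>10\varepsilon$ this follows from (2.5) and (5.4). For $s\le10\varepsilon$ it follows from (2.4), because then $E(U-S)^2\le C\varepsilon^2$.

By (5.2), the variance of $U$ under $P$ is within $10\varepsilon$ of 1, and $\|\psi'\|_\lambda^2\le3\lambda$. Under $Q$, $U=(\lambda'/\lambda)^{1/2}\xi'$. Thus (3.1) gives

$$|\lambda'/\lambda-1|\le13\varepsilon. \tag{5.5}$$

Normalised test functions for $\zeta$ on $\mathbb R$ belong to $\Phi$, so the two distributions of $U$ are within $8\varepsilon$ in $\zeta$. Combining these facts gives $\zeta(\xi',\omega)\le C\varepsilon$.

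It remains to prove that $\|a-b\|\le C\bar s\|a\|$. Since $\psi'=q\psi+s\chi$, and in view of (5.5), it suffices to show that

$$\lambda^{1/2}s\|B\chi\|\le C\bar s\|a\|,\qquad\text{where }\|a\|^2=\lambda/(\lambda+t).$$

For $\lambda\le t$ this follows from $\|B\|\le t^{-1/2}$. For $\lambda>t$, apply $B$ to the identity $\lambda'\psi'=\Sigma\psi'+(\Sigma'-\Sigma)\psi'$, and project orthogonally to $\psi$. By (3.1) and (5.2),

$$\lambda's\|B\chi\|\le s\|\Sigma^{1/2}\chi\|+\Delta(t)\|\psi'\|_t\le\lambda^{1/2}(s\sigma+2\varepsilon)\le C\lambda^{1/2}\bar s.$$

As $\|a\|^2\ge1/2$ and $\lambda'\ge\lambda/2$, this is the required bound. ∎

We now prove the theorem. Whenever $\Delta(s)\le c_0$, (3.1) shows that $\Sigma+s$ and $\Sigma'+s$ are within a factor 2 of each other. The discrepancy defined using $\Sigma'$ is then at most $8\Delta(s)$. In particular, with $B'=(\Sigma'+t)^{-1/2}$, the norms $\|Bx\|$ and $\|B'x\|$ are within a factor $2^{1/2}$. Hence Lemma 5.4 can also be used with $P$ and $Q$ interchanged, and

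$$\|a_j\|^2\le(\lambda_j\wedge t)/t,\qquad\|b_k\|^2\le2(\lambda'_k\wedge t)/t.$$

Call a component of either distribution *visible* if its eigenvalue $\lambda$ is positive and $e(\lambda\wedge t)\le c_0$. Pair $j$ with $k$ if $\langle\psi_j,\psi'_k\rangle^2>2/3$ and at least one of the two is visible. No component belongs to two pairs. Changing the signs of $\psi'_k$ and $\xi'_k$, we may take each such inner product to be positive.

In the series $BX=\sum_j\xi_ja_j$ and $BY=\sum_k\xi'_kb_k$, replace both scores of each pair by the variable $\omega$ from Lemma 5.4(b). Replace every unpaired score by a standard normal variable. An unpaired score with eigenvalue $\lambda>0$ is within $Ce(\lambda\wedge t)$ of normal in $\zeta$. This follows from Lemma 5.4(a) if it is visible, and otherwise from $\zeta\le1\le e(\lambda\wedge t)/c_0$. By (2.5), the total cost of the replacements is bounded by the right-hand side of (4.1).

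Apply Lemma 5.3 to the resulting series, matching each unpaired vector with zero. Unpaired terms have $\kappa=0$, and paired terms are controlled by Lemma 5.4(b). It remains only to show that

$$\|B(\Sigma-\Sigma')B\|_1\le C\sum_j\{w(\lambda_j)+w(\lambda'_j)\}. \tag{5.6}$$

At the cost of a factor $2^{1/2}$, consider instead $B(\Sigma-\Sigma')B'$. Its matrix in the two bases has entries

$$(\lambda_j+t)^{-1/2}(\lambda'_k+t)^{-1/2}(\lambda_j-\lambda'_k)\langle\psi_j,\psi'_k\rangle.$$

Assign an entry to row $j$ if $\lambda_j\ge\lambda'_k$, and to column $k$ otherwise. The trace norm is at most the sum of the Euclidean norms of these partial rows and columns.

If $\lambda_j\ge t$, then (3.1) bounds the norm of row $j$ by $2\Delta(t)\le2w(\lambda_j)$. If $\lambda_j<t$, its norm is at most $t^{-1}\|\Pi_j(\Sigma-\Sigma')\psi_j\|$, where $\Pi_j$ projects onto those $\psi'_k$ with $\lambda'_k\le\lambda_j$. This is always at most $\lambda_j/t$, which suffices if $j$ is not visible. If $j$ is visible, then unit vectors $v$ in the range of $\Pi_j$ have $\|v\|_{\lambda_j}^2\le4\lambda_j$, and (3.1) gives the bound $3w(\lambda_j)$. Columns are treated symmetrically. This proves (5.6), and with it Theorem 4.1. ∎

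5.2. *Proof of Theorem 3.1.* The Marcinkiewicz–Zygmund inequality gives

$$E\langle u,X\rangle^8\le C\langle u,\Sigma u\rangle^4. \tag{5.7}$$

By the Paley–Zygmund inequality we may therefore fix $p>0$ such that, for all $u$,

$$\Pr\{|\langle u,X\rangle|\ge\tfrac12\langle u,\Sigma u\rangle^{1/2}\}\ge2p.$$

Let $P_m$ be the empirical distribution of the first $m$ observations. Let $h:\mathbb R\to[0,1]$ be 5-Lipschitz with $h(0)=0$. Symmetrisation and the contraction inequality give

$$E\sup_{\|u\|_\tau\le1}|(P_m-P)h(\langle u,\cdot\rangle)|\le C(E\|B_\tau X\|^2/m)^{1/2}\le C(2^L/m)^{1/2}.$$

Choose $c_1\le1/K$ so small that the right-hand side is at most $p/4$. By the bounded differences inequality, the supremum exceeds $p/2$ with probability at most $e^{-cn}$.

Use two such functions. One rises from 0 to 1 as $|y|$ goes from $1/5$ to $2/5$, and the other as $|y|$ goes from $2p^{-1/2}$ to $2p^{-1/2}+1$. Outside an event of probability $2e^{-cn}$, the following hold whenever $\|u\|_\tau=1$. First, $\hat\nu(u)\le2p^{-1/2}+1$, by Chebyshev's inequality. Second, either $\tau^{1/2}\|u\|\ge1/2$, or $\langle u,\Sigma u\rangle\ge3/4$ and hence $\hat\nu(u)\ge1/5$. Thus, for a suitable $A_1$,

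$$A_1^{-1}\|u\|_\tau\le\hat\nu(u)+\tau^{1/2}\|u\|\le A_1\|u\|_\tau\qquad\text{for all }u. \tag{5.8}$$

On this event Step 1 is possible, since $\mathcal P_0$ is dense. Moreover, $\tilde\Sigma+t$ and $\Sigma+t$ are within constant factors for all $t\ge\tau$. Off the event put $M=\infty$.

Condition on the first $m$ observations, and suppose (5.8) holds. Since $tr(t)$ is nondecreasing in $t$, we have $\tau/t_l\le2^{l-L}$. Hölder's inequality and (5.7) show that members of $\mathcal F_{t_l}(\tilde\Sigma)$ of the same form satisfy

$$\|f\|_{L_2(P)}\le C,\qquad\|f-\bar f\|_{L_2(P)}\le C\{d(f,\bar f)+2^{(l-L)/2}\}.$$

For given $l\le k$, at most $\exp(4\cdot2^k)$ means are estimated at stage $k$. Hence, for given $z$, all the bounds in (F2) hold with probability at least $1-e^{-z}$. In that case, by (3.2) and since $2^L\asymp n$,

$$\begin{aligned}|\hat m_{z,l}(f)-Pf|&\le C\Big(\frac zn\Big)^{1/2}\Big[2^{l/2}+\sum_{k=l+1}^L2^{k/2}\{d(f_k,f_{k-1})+2^{(l-L)/2}\}\Big]+\|f-f_L\|_{L_2(P)}\\&\le A_2(z2^l/n)^{1/2},\end{aligned}$$

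for all $l$ and $f$. This defines $A_2$.

Let $z^*$ be the least integer from which the last bound holds for every $z$. Then $\Pr(z^*>z)\le2e^{-z}$. Convergence in $W_3$ implies convergence of $Qf$ uniformly over our test functions, so some $Q\in\mathcal P_0$ has $z(Q)\le z^*$. Consequently $z(\hat P)\le z^*$, and

$$|\hat Pf-Pf|\le3A_2(z^*2^l/n)^{1/2}\qquad\text{on }\mathcal F_{t_l}(\tilde\Sigma).$$

Replacing $\tilde\Sigma$ by $\Sigma$ costs a constant factor. Given $t$, take the least $l$ with $2^l\ge r(t)$, and use $\Delta(t)\le\Delta(t_l)$. The theorem follows with $M=C(z^*)^{1/2}$. ∎

5.3. *Proof of the upper bound in Theorem 2.1.* Put

$$g(\lambda)=\min\big[\lambda,\{\lambda\cdot\lambda r(\lambda)/n\}^{1/2}\big],$$

so that $R_n(\theta)=\sum_jg(\theta_j)$. The function $\lambda r(\lambda)$ is concave and nondecreasing, and hence so is $g$. Any continuous, concave, nondecreasing $h$ with $h(0)=0$ is a nonnegative mixture of the functions $\lambda\mapsto\min(\lambda,t)$, $0<t\le\infty$. Therefore (2.3) implies

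$$\sum_jh(\lambda_j)\le\sum_jh(\theta_j). \tag{5.9}$$

We may assume $M\ge c_1^{-1/2}$. Put $e(s)=\min[1,M\{r(s)/n\}^{1/2}]$, and let $Y\sim\hat P$, conditionally on the data. Theorems 3.1 and 4.1, together with (5.9), give

$$\zeta(B_tX,B_tY)\le CMt^{-1}\sum_jg(\theta_j\wedge t)\qquad\text{if }t\le t_0\text{ and }e(t)\le c_0. \tag{5.10}$$

Take $t=t_0$. Since $\|B_{t_0}^{-1}\|^2\le2t_0$, we obtain $\zeta(P,\hat P)\le CMR_n(\theta)$ when $M\le c_0n^{1/2}$. In all cases (2.4) gives $\zeta(P,\hat P)\le t_0\le n^{1/2}R_n(\theta)$. Thus

$$\zeta(P,\hat P)\le CR_n(\theta)\min(M,n^{1/2}),$$

and the last factor has bounded expectation. ∎

5.4. *Proof of the lower bound in Theorem 2.1.* We shall repeatedly use the following consequence of the triangle inequality. Suppose $P$ is drawn from a prior, and $P'$ is such that (data, $P'$) and (data, $P$) have the same distribution. Then every estimator has Bayes risk at least $\frac12E\zeta(P,P')$ under $\zeta$, and at least $\frac14EW_2^2(P,P')$ under $W_2^2$.

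Define

$$\rho_j=\sum_k\min(1,\theta_{2k}/\theta_{2j-1}),\qquad\varepsilon_j=\min\{1,(\rho_j/n)^{1/2}\},$$

$$\gamma_{kj}^2=\rho_j^{-1}\min(1,\theta_{2k}/\theta_{2j-1})\,1(2k\ge j).$$

Monotonicity of $\theta$ gives $\rho_j\ge j-1$ and $\gamma_{kj}^2\le1/k$. Hence

$$\tfrac12\le\sum_k\gamma_{kj}^2\le1,\qquad\sum_j\gamma_{kj}^2\le2. \tag{5.11}$$

Let the vectors $u_j$ and $v_k$ be jointly orthonormal. For fixed $J$ and an array $\sigma$ of signs, let $P_\sigma$ be the distribution of

$$\sum_{j\le J}(\theta_{2j-1}/2)^{1/2}G_j\Big(u_j+\varepsilon_j\sum_k\sigma_{kj}\gamma_{kj}v_k\Big)+\sum_k\theta_{2k}^{1/2}G'_kv_k,$$

where the $G_j$ and $G'_k$ are independent standard normal. The covariance is a sum of operators of rank at most one, with traces at most $\theta_1,\theta_2,\dots$. The variance unexplained by $k$ components is thus at most $\sum_{j>k}\theta_j$, and so $P_\sigma\in\mathcal G$.

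Give $\sigma$ the uniform prior, and draw $\sigma'$ independently from the posterior. Changing one sign changes the distribution of the sample by Kullback–Leibler divergence

$$n\varepsilon_j^2\gamma_{kj}^2\theta_{2j-1}/\theta_{2k}\le1.$$

By Pinsker's inequality, $\Pr(\sigma_{kj}\ne\sigma'_{kj})\ge1/7$.

Put $N_{kj}=(\sigma_{kj}-\sigma'_{kj})\gamma_{kj}$, $T=N^{\mathsf T}N$ and $\Lambda=\operatorname{diag}(\theta_{2j-1}\varepsilon_j/2)$. The difference between the covariances of $P_\sigma$ and $P_{\sigma'}$ contains $N\Lambda$ as a block. Its trace norm is therefore at least $\operatorname{tr}(T^{1/2}\Lambda)$. By (5.11), $ET_{jj}\ge2/7$.

The values of the $G_j$ are observed. Conditionally on them, the rows $N_k$ of $N$ are independent. Also, the conditional mean of $T$ is at most $2I$, because the expected posterior covariance of each row of $\sigma$ is at most its prior covariance. Hence

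$$E(T^2)_{jj}=E\Big\|\sum_kN_{kj}N_k\Big\|^2\le4+\sum_kE(N_{kj}^2\|N_k\|^2)\le36.$$

Hölder's inequality, applied to the spectral measure of $T$, gives

$$ET_{jj}\le\{E(T^{1/2})_{jj}\}^{2/3}\{E(T^2)_{jj}\}^{1/3}.$$

Thus $E(T^{1/2})_{jj}\ge c$. Using (2.6) and letting $J\to\infty$, we see that the minimax risk over $\mathcal G$ is at least $c\sum_j\theta_{2j-1}\varepsilon_j$.

Comparing two rank-one Gaussian distributions, with variances $\theta_1$ and $\theta_1(1-\frac12n^{-1/2})$, gives the further lower bound $c\theta_1n^{-1/2}$. Finally, $r(\theta_{2j-1})\le1+2\rho_j$, and $\rho_j\ge1$ for $j\ge2$. Therefore

$$R_n(\theta)\le2\sum_jg(\theta_{2j-1})\le C\Big(\theta_1n^{-1/2}+\sum_j\theta_{2j-1}\varepsilon_j\Big).\qquad∎$$

5.5. *Proof of Theorem 2.2.* The upper bound in Theorem 2.1 uses (2.3) only at values of $t$ for which $r(t)<n$. Indeed, $2^L<n$, and $g$ is linear where $r\ge n$. It therefore remains valid if $\mathcal P$ is enlarged accordingly. We shall choose $\theta$ from the data so that $r\ge\min(r_\lambda,n)$.

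At the cost of a constant factor we may suppose that $2n$ observations are available, that $c_1n\ge1$ and that $\Sigma\ne0$. Let $\hat\Sigma$ be the empirical second-moment operator of the first $n$, with eigenvalues $\hat\lambda_j$ and effective dimension $\hat r$. We claim that

$$\Pr\big[\hat r(t)\ge c\min\{r_\lambda(t),n\}\text{ for all }t\big]\ge1-Ce^{-cn}, \tag{5.12}$$

$$E\Xi^2\le C,\qquad\text{where }\Xi=1\vee\sup_t\hat r(t)/r_\lambda(t). \tag{5.13}$$

Define $\tau$ now by $r_\lambda(\tau)=c_1n$. If $\Sigma$ has rank at most $c_1n$, take $\tau=0$ instead and work in its range. The proof of (5.8), together with $\hat\nu(u)^2\le C\langle u,\hat\Sigma u\rangle$, gives $\Sigma\le C(\hat\Sigma+\tau)$ with probability at least $1-2e^{-cn}$. Comparing ordered eigenvalues, and treating separately those below $2C\tau$, we obtain

$$tr_\lambda(t)\le Ct\hat r(t)+Cn\tau.$$

This proves (5.12) if $\tau=0$. If $\tau>0$, it suffices also to show that $\hat r(\tau)\ge cn$ with probability $1-e^{-cn}$, because $\hat r(t)$ is nonincreasing and $t\hat r(t)$ is nondecreasing.

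Put $H=B_\tau\hat\Sigma B_\tau$ and $\rho=E\operatorname{tr}H$, so that $c_1n/2\le\rho\le c_1n$. Then $E\operatorname{tr}H^2\le\rho+K\rho^2/n\le2\rho$. The eigenvalues of $H$ are at most $\hat\lambda_j/\tau$, and $\min(1,y)\ge y-y^2/4$. Hence $E\hat r(\tau)\ge\rho/2$. By interlacing, changing one observation changes $\hat r(\tau)$ by at most 1. The bounded differences inequality completes the proof of (5.12).

For (5.13), let $v_j$ be the sample mean of $\xi_j^2$, and put $V(t)=\sum_j\min(1,\lambda_j/t)v_j$. Concavity gives

$$\hat r(t)\le\sum_j\min(1,\lambda_jv_j/t)\le r_\lambda(t)+V(t).$$

The ratio $V(t)/r_\lambda(t)$ has mean 1 and variance at most $K/r_\lambda(t)$, and is constant for $t\ge\sum_j\lambda_j$. Its numerator and denominator are monotone. Up to a factor 2, its supremum is therefore attained on a grid along which $r_\lambda$ doubles, with the limit $t\downarrow0$ included if the rank is finite. The variances are summable along that grid, proving (5.13).

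If $\hat\Sigma=0$, return the point mass at zero. Otherwise form $\hat\theta$ by repeating each nonzero $\hat\lambda_j$ a sufficiently large fixed number of times. Round up and append a small positive tail, so that $\hat\theta$ lies in a fixed countable set and $R_n(\hat\theta)\le CR_n(\hat\lambda)$. The argument for (5.9) gives $R_n(\hat\lambda)\le\Xi^{3/2}R_n(\lambda)$.

Apply the estimator for $\hat\theta$ to the remaining data. On the event in (5.12), its conditional risk is at most $C\Xi^{3/2}R_n(\lambda)$. Off that event, (2.4) bounds the loss by $Cn^{1/2}\Xi^{3/2}R_n(\lambda)$. The theorem follows from (5.12), (5.13) and Hölder's inequality. ∎

5.6. *Proof of (2.6) and Theorem 2.3.* Let $(X,Y)$ be an optimal coupling for $W_2$. Its support is cyclically monotone, so by Rockafellar's theorem $Y\in\partial h(X)$ for a proper lower semicontinuous convex function $h$. The Moreau envelope $h_1(z)=\inf_x\{h(x)+\frac12\|z-x\|^2\}$ satisfies $\nabla h_1(X+Y)=Y$, and $2\nabla h_1-I$ is 1-Lipschitz.

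Thus $F(z)=\frac12\{h_1(2z)-\|z\|^2\}$ has a 1-Lipschitz gradient, equal to $(Y-X)/2$ at $(X+Y)/2$. Expansion about that point gives $F(Y)-F(X)\ge\frac14\|Y-X\|^2$. This proves (2.6), and hence the upper bound in Theorem 2.3.

For the lower bound, first take $X=\theta_1^{1/2}\eta\psi_1$, where $\eta$ is symmetric on $\{-1,0,1\}$ and $\Pr(\eta\ne0)$ is either $\frac12$ or $\frac12+\frac14n^{-1/2}$. The two sample distributions have bounded Kullback–Leibler divergence, while $W_2^2\ge\frac14\theta_1n^{-1/2}$. This gives the first term.

Next fix $J>n$. Let $P$ be Gaussian with eigenvalues $\theta_1,\dots,\theta_J$, and with eigenvectors forming a uniformly random frame in a fixed space of dimension $2J$. The data span an $n$-dimensional subspace $\mathcal V$. Let $P'$ be the image of $P$ under a uniformly random orthogonal map that fixes $\mathcal V$ pointwise. By invariance, (data, $P'$) and (data, $P$) have the same distribution.

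The variance of $P'$ orthogonal to $\mathcal V$ is at least $\sum_{n<j\le J}\theta_j$. On average, a proportion $J/(2J-n)$ of it is orthogonal to the support of $P$. Hence $EW_2^2(P,P')\ge\frac12\sum_{n<j\le J}\theta_j$. Now let $J\to\infty$. ∎

5.7. *Proof of Theorem 2.4.* Here constants may also depend on $\alpha$, and in (b) on $\liminf r/n$.

For (a), put

$$\gamma=\min\{1/4,(\alpha-1)/2\},\qquad\delta=\max\{t,(r/n)^{\gamma/2}\},\qquad T=t/\delta.$$

Then $\delta\to0$ and $t\le T\le1$ for large $n$. Let $Y$ have the distribution $\hat P$ of Section 3, with covariance $\Sigma'$. Take $\hat Q$ to be the distribution of $Y+(t+\delta\Sigma')^{1/2}\dot W$. By convexity of divergence and its formula for Gaussian measures, every coupling of $X$ and $Y$ satisfies

$$\mathrm{KL}(P_t,\hat Q)\le\frac12\sum_j\log(1+\lambda'_j/T)+\frac1{2\delta}E\|(\Sigma'+T)^{-1/2}(X-Y)\|^2.$$

By (5.9), the first term is at most $Cr(T)\le C\delta^{1/\alpha}r$.

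With probability tending to 1, uniformly in $P$, we have $e(T)\le c_0$. On that event (2.6), (3.1) and (5.10) bound the second term, for an optimal coupling, by $CM\delta^{-1}T^{-1}\sum_jg(\theta_j\wedge T)$. Splitting the sum at $J=\lceil(rn)^{1/2}\rceil$ gives

$$T^{-1}\sum_jg(\theta_j\wedge T)\le Cr\{(J/n)^{1/2}+(r/J)^{\alpha-1}\}\le Cr(r/n)^\gamma.$$

Hence $\mathrm{KL}(P_t,\hat Q)/r\le C\{\delta^{1/\alpha}+M(r/n)^{\gamma/2}\}$, which proves (a).

For (b), put $J=2\max(n,\lceil r\rceil)$, $k=J-n$ and $a=\theta_J/t$. Then $k\asymp r$ and $a\asymp1$. Let $P$ be Gaussian with covariance $\theta_J$ times the projection onto a uniformly random $J$-dimensional subspace of a fixed space of dimension $n+8k$. Given the data, that subspace is $\mathcal V\oplus\mathcal V'$, where $\mathcal V$ is their span and $\mathcal V'$ is a uniformly random $k$-dimensional subspace of the $8k$-dimensional complement.

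For the projection $y$ of a noisy observation onto that complement, define

$$\mathcal A=\{\|\Pi_{\mathcal V'}y\|^2\ge kt(1+a/2),\ \|y\|^2\le8kt(1+a/4)\}.$$

The law of large numbers gives $P_t(\mathcal A)\to1$. For fixed $y\ne0$, the ratio $\|\Pi_{\mathcal V'}y\|^2/\|y\|^2$ has the $\mathrm{Beta}(k/2,7k/2)$ distribution, so $y\in\mathcal A$ with probability at most $e^{-ck}$. Hence $E\hat Q(\mathcal A)\le e^{-ck}$ for every estimator, and $\hat Q(\mathcal A)\le e^{-ck/2}$ with probability tending to 1. The inequality

$$\mathrm{KL}(P_t,\hat Q)\ge P_t(\mathcal A)\log\{1/\hat Q(\mathcal A)\}-\log2$$

completes the proof. ∎

## APPENDIX: SCORES THAT ARE UNCORRELATED BUT NOT INDEPENDENT

Let $d=\lceil C\log(2n)\rceil$, for a large absolute constant $C$. We show that if independence is weakened to zero correlation, then the minimax risk under $W_2^2$, and hence under $\zeta$, is at least $cd\theta_d$. This is so even when the eigenfunctions, eigenvalues and marginal score distributions are known.

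Take $d$ nonconstant columns of the Sylvester–Hadamard matrix whose order lies in $(d,2d]$, and let $(h_1,\dots,h_d)$ be a uniformly chosen row. Given sign vectors $\sigma_1,\dots,\sigma_{2n}\in\{-1,1\}^d$, and an independent index $I$ uniform on $\{1,\dots,2n\}$, let $P$ be the distribution of

$$X=\sum_{j\le d}\theta_j^{1/2}\sigma_{Ij}h_j\psi_j.$$

Its scores are uncorrelated symmetric signs.

Choose the $\sigma_i$ independently and uniformly. At least $n$ of them are not used by the sample; redraw $n$ of those to obtain $P'$. Then (data, $P'$) and (data, $P$) have the same distribution. The support of $P$ has at most $4nd$ points. By Hoeffding's inequality, the scores of each redrawn point differ in at least $d/4$ places from those of every point in that support, with probability at least $1-4nd\,e^{-d/8}\ge1/2$.

The redrawn points carry half the mass of $P'$. Hence $EW_2^2(P,P')\ge d\theta_d/4$, and the principle stated at the start of Section 5.4 gives the result.
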